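\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Absence of Kosterlitz-Thouless scaling at avalanche-driven many-body localization transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous, model-independent scaling theory for the avalanche-driven many-body localization (MBL) transition in one dimension. It covers every monotone coarse-graining rule that obeys two avalanche conditions, each imposed only up to a constant factor, at any bare localization length below the avalanche threshold. For all such rules the critical point lies exactly at this threshold, and thermal inclusions have stretched exponential tails throughout the MBL phase. Our main result concerns the correlation length $\xi$. Suppose that the critical decay rate runs slowly with scale, as it does in the Kosterlitz-Thouless (KT) theory. Then a system at distance $\delta$ on the localized side leaves the critical flow within $(1+o(1))\log_2(1/\delta)$ generations of mergers, so that $\ln\xi\le\delta^{-o(1)}$. Hence no rule has KT scaling, however strongly its thermal regions screen the decay of couplings. For a subclass containing the Morningstar-Huse renormalization group we prove slow running, uniqueness of the transition, and the bound $\ln\xi\le(1+o(1))\log_2(1/\delta)\ln\ln(1/\delta)$.
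\end{abstract}
\maketitle

\section{Introduction}

An isolated quantum system usually equilibrates because each of its parts can use the rest as a bath. Strong disorder can prevent this and produce a many-body localized (MBL) phase, in which local degrees of freedom (l-bits) remember their initial state~\cite{BAA,Imbrie,AbaninRev}. The asymptotic behavior at the boundary of this phase is beyond the reach of exact numerics~\cite{Sierant}. In one dimension, its theory rests largely on the avalanche instability: a rare thermal inclusion absorbs nearby l-bits, and it grows without limit if couplings decay too slowly with distance~\cite{DRH,Huveneers}.

Several strong-disorder renormalization groups (RGs) have been proposed for the transition~\cite{VHA,PVP,DVP,ZZDH,TMR}. Thiery \emph{et al.}~\cite{THMR,TMR} introduced the law of halted decay, argued from monotonicity that the critical point is localized, and found stretched exponential inclusions numerically. Building on Ref.~\cite{GVS}, Dumitrescu \emph{et al.}~\cite{DGPSV} put forward a model-independent theory. Assuming that two scaling variables suffice, they obtained a Kosterlitz-Thouless (KT) flow, with $\ln\xi\propto\delta^{-1/2}$ at distance $\delta$ from criticality. They left open whether the near-critical phase has stretched exponential inclusions [their scenario (i)] or is a separate phase, MBL$^*$, with power-law inclusions [scenario (ii)].

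Morningstar and Huse (MH) found no MBL$^*$ phase in their block RG~\cite{MH}. Morningstar, Huse and Imbrie (MHI)~\cite{MHI} then argued that this RG is not of KT type. They noted that large thermal blocks form from \emph{pairs} of smaller ones, so that a perturbation doubles in each generation, and obtained
\begin{equation}\label{eq:MHI}
\ln\xi\simeq\log_2(1/\delta)\,\ln\ln(1/\delta).
\end{equation}
This is the most refined description we know of, and it has been extended to correlated disorder~\cite{Shi}. Its derivation, however, replaces the decay length by a uniform one and the functional flow by a recursion. It assumes that the critical flow reaches the regime where that recursion applies. It also halts the decay only across thermal cores, whereas Ref.~\cite{THMR} halts it across their much longer collars too. Since the true coarse-grained rule is unknown, KT scaling has not been excluded, and KT-like flows are still used to interpret data~\cite{Niedda}.

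In this paper we exclude KT scaling for a whole class of rules, which contains both kinds of screening. We make no ansatz for the flow and assume no small bare parameter. The pairing mechanism is that of MHI. The new ingredient is an argument, based on H\"older's inequality, that extracts its doubling rate even though the rule is known only up to constants. We also prove scenario (i) for the entire class.

Section~\ref{sec:rules} defines the class, states the results and derives the inequalities that replace the flow equations. Section~\ref{sec:phase} treats the MBL phase and Section~\ref{sec:critical} the critical region. Section~\ref{sec:short} applies the results to the MH RG and its relatives, and Section~\ref{sec:disc} discusses what remains open.

\section{Model-independent description of the transition}\label{sec:rules}

\subsection{Delocalization via avalanche rules}

Let $\zeta_0$ be the bare decay length of couplings and $\zeta_c>\zeta_0$ the avalanche threshold. Put $\theta=1-\zeta_0/\zeta_c\in(0,1)$. In units of $\zeta_0^{-1}$, crossing an ordinary site lowers the logarithm of the ratio of coupling to level spacing by $\theta$. Crossing a site where the decay is halted raises it by $1-\theta$.

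Each site of $\Z$ is independently a thermal \emph{seed} with probability $p$, our tuning parameter. A rule marks some finite intervals as \emph{cores}, the thermal regions that act as sources of avalanches. It marks some as \emph{zones}, across which the decay is halted. A zone may be a core together with part of its collar.

Let $S_N(G)$ be the union of the zones that lie in $G$ and are shorter than $N$. The \emph{barrier} of a finite interval $G$ is the largest deficit of a subinterval $J$, possibly empty:
\begin{equation}
H_N(G)=\max_{J\subseteq G}\big(\theta|J|-|J\cap S_N(G)|\big).
\end{equation}
We drop the subscript when $N=\infty$. Barriers are subadditive when adjacent intervals are joined. Let $T(F)$ be the length of the longest core in $F$, or $0$ if there is none.

An \emph{avalanche rule} is one that satisfies the following for some constant $K\ge2$.
\begin{itemize}
\item[(R1)] Being a core, or a zone, is a translation-invariant property of the seeds inside the interval, and it is preserved when seeds are added. Every seed is a core, every core is a zone, and every zone contains a seed.
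\item[(R2)] Let $A,B$ be disjoint cores with gap $G$, and let $m=\min(|A|,|B|)$. If $H_{m/K}(G)\le m/K$, then $A\cup G\cup B$ is a core.
\item[(R3)] If $F$ is a zone, or an initial or final segment of a core, then $H(J)\le K\,T(F)$ for every interval $J\subseteq F$.
\end{itemize}
Condition (R2) says that two baths merge when each can easily cross the gap. Condition (R3) says that crossing a barrier takes a bath of comparable size, and that inside a core such a bath must be present on both sides. It encodes the fact that absorbed l-bits do not become new sources~\cite{DRH}.

Between these bounds the rule is arbitrary. Appendix~\ref{app:rules} verifies the conditions for a rule in which only cores screen, and for one in which full collars screen. Appendix~\ref{app:MH} shows that the first is the MH RG.

\subsection{Scaling laws}

The two variables of Ref.~\cite{DGPSV} have exact counterparts here. The running decay rate is $\zeta^{-1}(N)=\zeta_0^{-1}[1-P(0\in S_N(\Z))]$, and its distance from threshold is
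\begin{equation}
x_N=\zeta_0\,[\zeta^{-1}(N)-\zeta_c^{-1}]=\theta-P(0\in S_N(\Z)).
\end{equation}
This decreases with $p$, and decreases with $N$ to a limit $x_\infty$. For $L$ a power of two, the density of thermal regions $\rho(L)$ is the probability that a core with length in $[L,2L)$ starts in $(0,L]$. We write $P_T(\ell)$ for the probability that the origin lies in a core of length at least $\ell$.

The system is \emph{MBL} if $x_\infty>0$, and \emph{thermal} if almost surely every site lies in a zone. Set $p_c=\sup\{p:x_\infty>0\}$ and $\delta=p_c-p$. The correlation length $\xi$ is the scale at which the decay rate stops running, namely the least integer $N$ with $x_N\le2x_\infty$.

With $t=\ln N$, the KT equations $d\rho/dt\propto-\rho x$ and $dx/dt\propto-\rho$ predict
\begin{equation}\label{eq:KT}
x_N(p_c)\propto\frac1{\ln N},\qquad x_\infty\propto\delta^{1/2},\qquad\ln\xi\propto\delta^{-1/2}.
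\end{equation}

\begin{theorem}\label{thm:phase}
For every avalanche rule, $0<p_c\le\theta$, $x_\infty(p_c)=0$, and $x_\infty\to0$ as $p\uparrow p_c$. There is a constant $D=D(K)$ such that, for each $0<p<p_c$, some $C,c>0$ and all large $\ell$,
\begin{equation}\label{eq:tail}
e^{-C\ell^{d_+}}\le P_T(\ell)\le e^{-c\ell^{d_-}},\qquad d_\pm=\frac{\ln2}{\ln(D^{\mp1}/x_\infty)} .
\end{equation}
The upper bound holds throughout the MBL phase, and the lower bound whenever $x_\infty<1/(2D)$.
\end{theorem}

Thus there is no MBL$^*$ phase. Near the transition the stretching exponent is asymptotic to $\ln2/\ln(1/x_\infty)$ for every rule, which is the value found for one RG in Refs.~\cite{MH,MHI}.

Two cores of length $N$ merge over a distance of order $N/x_N$. At $p_c$ we therefore define the \emph{generation scales} $N_0=1$, $N_{k+1}=N_k/x_{N_k}$. The critical flow \emph{runs slowly} if $x_N>0$ for all $N$ and $\ln x_{N_{k+1}}/\ln x_{N_k}\to1$.

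\begin{theorem}\label{thm:main}
Suppose that the critical flow of an avalanche rule runs slowly.

(a) At $p_c$, with $y=x_L$, we have $\max_{y^2L\le\ell<L}\rho(\ell)=y^{2+o(1)}$. The density of cores longer than $\ell$ obeys $\sum_{L\ge\ell}\rho(L)/L=\ell^{-1+o(1)}$, so the length exponent is $\alpha_c=2$.

(b) As $\delta\downarrow0$,
\begin{equation}\label{eq:main}
\xi\le N_k,\qquad x_\infty\ge\tfrac12x_{N_k}(p_c),\qquad\text{for some }k=(1+o(1))\log_2(1/\delta).
\end{equation}
In particular $\ln\xi\le\delta^{-o(1)}$.
\end{theorem}

\begin{corollary}
If $x_N(p_c)=(\ln N)^{-1+o(1)}$, then
\begin{equation}\label{eq:cor}
\ln\xi\le(1+o(1))\log_2(1/\delta)\ln\ln(1/\delta),\qquad x_\infty\ge[\ln(1/\delta)]^{-1-o(1)}.
\end{equation}
Hence no avalanche rule obeys the first law in Eq.~\eqref{eq:KT} together with either of the other two.
\end{corollary}

Indeed, the hypothesis gives $\ln N_{k+1}-\ln N_k=(1+o(1))\ln\ln N_k$. So the flow runs slowly, $\ln N_k=(1+o(1))k\ln k$, and Eq.~\eqref{eq:main} applies.

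Finally, a rule has \emph{short screening} if every zone $Z$ satisfies $|Z|\le K\,T(Z)$. The MH rule is an example.

\begin{theorem}\label{thm:short}
For every avalanche rule with short screening, $x_N(p_c)=(\ln N)^{-1+o(1)}$, so Eq.~\eqref{eq:cor} holds. The system is thermal for all $p>p_c$, so the screened fraction of the chain jumps from $\theta$ to $1$.
\end{theorem}

\subsection{Flow inequalities}

The letters $C,c$ denote positive constants that may change from line to line. Define $z(L)\ge\rho(L)$ like $\rho(L)$, with zones in place of cores. Arguments of $\rho$ and $z$ are always powers of two. Let $f(\ell,n)$ be the probability that $(0,n]$ contains a core of length at least $\ell$. Union bounds give
\begin{equation}\label{eq:union}
f(\ell,n)\le\frac{8n}{\ell}\max_{\ell/2<\ell'\le n}\rho(\ell'),\qquad x_L-x_{2L}\le2z(L).
\end{equation}

We use two standard tools. The BK inequality~\cite{BK} bounds the probability that increasing events occur on disjoint sets of sites by the product of their probabilities. Hoeffding's inequality~\cite{Hoeffding}, applied to alternate blocks of length $2N$, shows that $|S_N(\Z)\cap(0,r]|$ exceeds its mean by $\eta r$ with probability at most $2e^{-c\eta^2r/N}$.

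For $\ell\ge1$, call an interval $J$ an \emph{$\ell$-wall} if $H(J)>K\ell$. By (R3), a zone or an end segment of a core that contains an $\ell$-wall also contains a core longer than $\ell$.

\begin{lemma}\label{lem:wall}
If $x_{2n}\ge y>0$, an interval of length $n$ contains no $\ell$-wall with probability at most $2^{1-yn/(5K\ell)}$.
\end{lemma}

\begin{proof}
Put $b=K\ell$ and $r=\lceil4b/y\rceil\le5b/y$. We may assume $r\le n$. Let $q$ be the probability that some initial segment of $(0,r]$ has barrier above $b$.

Scan $(0,r]$ from the left and cut off a piece whenever its barrier first exceeds $b$. Each piece has barrier at most $b+1$, and there are at least $j$ pieces with probability at most $q^j$. If $q\le1/2$, subadditivity gives $\E H((0,r])\le2b+1$. But $\E H((0,r])\ge rx_{2r}\ge4b$. So $q>1/2$, and the claim follows from $\lfloor n/r\rfloor$ independent trials.
\end{proof}

For $L\ge32$, divide $(0,3L]$ into 24 cells of length $L/8$. Let $w$ be the probability that some cell has no $\ell$-wall. Each outer third of a core counted by $\rho(L)$ contains a cell. If all cells have walls, such a core therefore contains two disjoint cores with lengths in $(\ell,L)$. Likewise, a zone counted by $z(L)$ contains a core longer than $\ell$. The BK inequality gives
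\begin{equation}\label{eq:upper}
\rho(L)\le\Big[\frac{12L}{\ell}\max_{\ell/2<\ell'<L}\rho(\ell')\Big]^2+w,\qquad
z(L)\le\frac{12L}{\ell}\max_{\ell/2<\ell'\le L}\rho(\ell')+w.
\end{equation}
By Lemma~\ref{lem:wall}, $w\le48\cdot2^{-x_LL/(40K\ell)}$ when $x_L>0$.

We also need a bound in the opposite direction. For powers of two $M$ and $N$, put $\Delta_M=x_M-x_{2M}$ and $V_N=\sum_{M<N}\sqrt{M\Delta_M}$. Call $y>0$ \emph{admissible at $\ell$} if some $N\le\ell/(16K)$ has $x_N\le y$ and $V_N^2\le y\ell$. Admissibility persists when $\ell$ increases.

\begin{lemma}\label{lem:merge}
There are constants $y_0,C>0$, depending only on $K$, such that the following hold whenever the system is not thermal.

(a) $z(L)\to0$ as $L\to\infty$.

(b) If $y\le y_0$ is admissible at $L$, then $\rho(L)\le Cy^2$.

(c) There is no $\kappa$ such that $\kappa/\ell$ is admissible at every large $\ell$.
\end{lemma}

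\begin{proof}
The set $S(\Z)$ has density less than one. By the ergodic theorem, it covers a given interval of length $n$ with a probability $q_n\to0$. Since $z(L)\le6q_{L/2}$, part (a) follows.

Let $\chi_M$ be the indicator of $S_{2M}(\Z)\setminus S_M(\Z)$, which has mean $\Delta_M$. Its sums over alternate blocks of $4M$ sites are independent, with second moment at most $16M^2\Delta_M$. Apply Doob's $L^2$ inequality to the even and the odd blocks, and bound the last incomplete block by the root sum of squares of all block sums. This gives
\[
\E\max_{n\le r}\Big|\sum_{i=1}^n(\chi_M(i)-\Delta_M)\Big|\le C\sqrt{rM\Delta_M}.
\]
The sets $S_N((0,r])$ and $S_N(\Z)$ agree on $(0,r]$ except within $N$ of its ends. Summing over $M<N$, we find
\[
\E H_N((0,r])\le\max(x_N,0)\,r+CV_N\sqrt r+2N .
\]
If $y$ is admissible at $\ell$ and $r\le3a\ell/y$, with $a=a(K)$ small, the right side is at most $\ell/(2K)$. Then $H_N((0,r])\le\ell/K$ with probability at least $1/2$.

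Let $n=\lfloor a\ell/y\rfloor$. Among the cores of length at least $\ell$, take one with leftmost right end in $(0,n]$ and one with rightmost left end in $(2n,3n]$. Conditioning on these ends leaves the gap between them unbiased. So (R2) gives
\begin{equation}\label{eq:pair}
P\big(\text{a core in $(0,3n]$ covers }(n,2n]\big)\ge\tfrac12f(\ell,n)^2 .
\end{equation}
Now let $n_{k+1}=\lfloor an_k/y'_k\rfloor$, where $y'_k\le y_0$ is admissible at $n_k$, and put $u_k=f(n_k,n_{k+1})$. Equation~\eqref{eq:pair} shows that $u_k^2\le2q_{n_{k+1}}\to0$. Applying it in disjoint intervals of length $3n_{k+1}$ gives
\begin{equation}\label{eq:lower}
u_{k+1}\ge c_1\min\{1,\,u_k^2/y'_{k+1}\},\qquad c_1=c_1(K)>0 .
\end{equation}

For (b), take $y_0<c_1^2$, $n_0=L$ and $y'_k=y$. If $u_0\ge y/c_1$, then Eq.~\eqref{eq:lower} keeps $u_k\ge y/c_1$ forever, which is impossible. Hence $u_0<y/c_1$. Independent trials also give $u_0\ge c\min\{1,\rho(L)/y\}$. This proves (b), after decreasing $y_0$ if necessary.

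For (c), take $y'_k=\kappa/n_k$ with $n_0$ large, so that $\ln(1/y'_k)\ge c2^k$. We have $p>0$, and runs of seeds are cores by (R2), so $u_k>0$. Once $u_k<c_1$ for all later $k$, Eq.~\eqref{eq:lower} makes $2^{-k}\ln u_k$ increase by a fixed amount at every sufficiently late step. This contradicts $u_k\le1$.
\end{proof}

\section{Consequences for the MBL phase and Griffiths regions}\label{sec:phase}

\subsection{Stability and the location of the critical point}

Lemma~\ref{lem:merge} shows that a density $\rho\gg x^2$ thermalizes the chain. We now show that a density $\rho\le x^{2+\sigma}$, maintained over two generations, localizes it.

\begin{lemma}\label{lem:stable}
Let $0<\sigma<1$, let $y$ be sufficiently small in terms of $K$ and $\sigma$, and let $\Lambda\ge y^{-3}$ be a power of two. If $x_\Lambda\ge y$ and $\rho(\ell)\le y^{2+\sigma}$ for $y^2\Lambda\le\ell<\Lambda$, then $x_\infty\ge x_\Lambda-y/2$.
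\end{lemma}

\begin{proof}
Put $\beta=\sigma/8$. We prove by induction on $L=t\Lambda$, for $t=1,2,4,\dots$, that
\begin{equation}\label{eq:ind}
\rho(L)\le y^{2+\sigma/2}t^{-\beta},\qquad z(L)\le y^{1+\sigma/4}t^{-\beta/2}.
\end{equation}
The first bound also holds for $y^2\le t<1$, by hypothesis. The second bound at earlier scales, inserted in Eq.~\eqref{eq:union}, gives $x_L\ge x_\Lambda-y/2\ge y/2$.

Use Eq.~\eqref{eq:upper} with $\ell=yL/\mu$, where $\mu=\ln^2(t/y)$. Then $\ell/2\ge y^2\Lambda$ and $w\le(y/t)^3$. Since $\mu^2\le C(t/y)^{\beta/4}$, the bracket is at most
\[
C\mu^2y^{1+\sigma/2-\beta}t^{-\beta}\le Cy^{1+\sigma/3}t^{-3\beta/4}.
\]
This gives the first bound in Eq.~\eqref{eq:ind}, and then the second. Summing the second over all $t$ proves the lemma.
\end{proof}

Suppose that $x_\infty(p)>0$, and fix a small $y<x_\infty(p)$. By Lemma~\ref{lem:merge}(a), the hypotheses of Lemma~\ref{lem:stable} hold strictly for large $\Lambda$, with $\sigma=1/2$. They involve finitely many polynomials in $p$, so they persist when $p$ is slightly increased. The MBL phase is therefore open.

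This phase contains $p=0$, so $p_c>0$. The bound $x_\infty\le\theta-p$ gives $p_c\le\theta$. Continuity of each $x_N$ gives $x_\infty(p_c)\ge0$, and openness forces equality. Finally, $\limsup_{p\uparrow p_c}x_\infty(p)\le x_N(p_c)$ for every $N$. This proves the first part of Theorem~\ref{thm:phase}.

\subsection{Fractal thermal inclusions}

Fix $0<p<p_c$ and write $x=x_\infty$.

For the lower bound in Eq.~\eqref{eq:tail}, assume $2x\le y_0$. Then $2x$ is admissible at all large scales. Equation~\eqref{eq:lower} gives $u_k\ge e^{-C2^k}$, while $n_k\ge(a/4x)^k$. Equation~\eqref{eq:pair} gives $P_T(n_{k+1})\ge u_k^2/2$. The bound follows from the monotonicity of $P_T$, for any $D\ge\max(4/a,1/y_0)$.

For the upper bound, define $d$ by $(x/2^{17}K)^d=1/2$, so that $d<1/17$. Choose powers of two $Q$ and then $\Lambda$, both large, and put $\psi(L)=(L/\Lambda)^d$. We claim that
\begin{equation}\label{eq:stretch}
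\rho(L)\le e^{-\psi(L)},\qquad z(L)\le e^{-\psi(L)/3}\qquad\text{for }L\ge Q\Lambda .
\end{equation}
For $L\le Q^2\Lambda$ this follows from Lemma~\ref{lem:merge}(a). For larger $L$ we argue by induction. Put $r=L/2^{13}$, and sort the zones in $(0,r]$ by the power of two $N$ for which their length lies in $[N,2N)$.

\emph{Short zones, $N<Q\Lambda$.} By Hoeffding's inequality, these cover more than $(\theta-3x/4)r$ sites with probability at most $2e^{-cx^2r/(Q\Lambda)}$. For large $Q$ this is at most $e^{-\psi(xr)}$.

\emph{Long zones, $N>xr$.} One is present with probability at most $(2/x)e^{-\psi(xr)/3}$.

\emph{Intermediate zones.} Each starts in a cell of length $N$ and lies in the window of length $3N$ that begins with this cell. Call such a window occupied. Let $Y$ be the largest value of $\sum N$ over disjoint families of occupied windows. A finite family of intervals has a disjoint subfamily covering at least half of its union. So if these zones cover more than $xr/4$ sites, then $Y\ge xr/24$.

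Take $\lambda=\psi(xr)/(6xr)$, so that $\lambda N\le\psi(N)/6$ for $N\le xr$. Expand $e^{\lambda Y}=\prod[1+(e^{\lambda N}-1)]$ and use the independence of disjoint windows. For large $Q$,
\[
\E e^{\lambda Y}\le\prod_{\rm cells}\big[1+z(N)(e^{\lambda N}-1)\big]\le\exp\Big(\lambda r\sum_{N\ge Q\Lambda}e^{-\psi(N)/6}\Big)\le e^{\lambda xr/48}.
\]
Hence $P(Y\ge xr/24)\le e^{-\psi(xr)/288}$.

Together, these estimates give $H((0,r])\ge xr/2$ except with probability $e^{-\psi(xr)/300}\le e^{-\psi(L)/600}$. Such an interval is an $\ell$-wall for $\ell=xr/(4K)$. Each cell in Eq.~\eqref{eq:upper} contains $2^{10}$ disjoint intervals of length $r$, so $w\le24e^{-1.7\psi(L)}$.

Moreover, $\ell/2\ge Q\Lambda$ and $2\psi(\ell/2)=2^d\psi(L)$. The ratio $L/\ell$ is fixed, while $\psi(L)\ge Q^{2d}$ is large. Equation~\eqref{eq:upper} therefore reproduces Eq.~\eqref{eq:stretch}. Since $P_T(\ell)\le2\sum_{L>\ell/2}\rho(L)$, Theorem~\ref{thm:phase} follows for $D\ge2^{17}K$.

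\section{Scaling near the critical point}\label{sec:critical}

In this section $p$ is any point at which $x_\infty=0$ and the flow runs slowly. The quantities $x_N$, $N_k$ and $\rho$ refer to this point unless stated otherwise. Since $\ln N_k=\sum_{j<k}\ln(1/x_{N_j})$, slow running implies $\ln N_k=e^{o(k)}$ and $x_N=N^{-o(1)}$. Also, for each fixed $b$, the range below spans a bounded number of generations, so
\begin{equation}\label{eq:slow}
x_{N'}=x_N^{1+o(1)}\quad\text{uniformly for }Nx_N^{b}\le N'\le Nx_N^{-b}.
\end{equation}

\subsection{Distribution of thermal regions}

Take a power of two $N$ within a factor two of $Lx_L^2$. Since $V_N^2\le CN$, the value $x_N$ is admissible at large $L$. Lemma~\ref{lem:merge}(b) gives
\begin{equation}\label{eq:apriori}
\rho(L)\le x_L^{2-o(1)}.
\end{equation}
Conversely, the conclusion of Lemma~\ref{lem:stable} is false for $\Lambda=L$ and $y=x_L$. So for each $\sigma$ and all large $L$, some $\ell\in[y^2L,L)$ has $\rho(\ell)>y^{2+\sigma}$. Together with $x_L=L^{-o(1)}$, these two facts prove Theorem~\ref{thm:main}(a).

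\subsection{Sensitivity of cores to the removal of seeds}

A typical large core contains two smaller ones and is destroyed if either is destroyed. Its sensitivity to a change of $p$ should therefore double in each generation. We cannot prove this by linearizing the flow, because each generation introduces unknown factors that are far larger than $1+\delta$. Instead we follow all moments of a survival probability.

Fix an integer $R$. Mark each site independently with probability $s$, and delete all seeds within distance $R$ of a mark. This turns the configuration $\omega$ into $\omega'$. The next lemma is a local comparison in the spirit of Ref.~\cite{AG}.

\begin{lemma}\label{lem:erase}
There is $c=c(R,p)>0$ such that, for small $\delta$ and $s=c\delta$, every local increasing event is at least as likely for $\omega'$ as for independent seeds of density $p-\delta$.
\end{lemma}

\begin{proof}
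A block of $2R+1$ sites carries finitely many nonconstant increasing events. Their probabilities have derivative at least some $c_0>0$ at densities in $[p/2,p]$. Erasing the block with probability $s$ therefore lowers these probabilities by no more than reducing the density by $s/c_0$.

Marks in one residue class modulo $2R+1$ erase disjoint blocks, so the comparison extends to the chain one block at a time. Erasure preserves stochastic order, so the classes can be treated in turn. This gives the lemma with $c=c_0/(2R+1)$.
\end{proof}

For $L$ a power of two, consider the cell $I=(jL,(j+1)L]$ and its window $I^*=((j-4)L,(j+7)L]$. Let $E_I$ be the event that a core of $\omega$ with length in $[L,2L)$ starts in $I$. Let $\pi_I$ be the probability, given $\omega$, that $\omega'$ has a core of length at least $x_L^{1/5}L$ in $I^*$. It depends only on the seeds in $I^*$. Define
\begin{equation}
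M_\lambda(L)=\E\big[1_{E_I}\,\pi_I^\lambda\big].
\end{equation}
Then $M_0=\rho$. By (R1) and Lemma~\ref{lem:erase}, the density at $p-\delta$ satisfies $\rho_{p-\delta}(L)\le M_1(L)$.

Fix $0<\epsilon\le1/200$. With $y=x_L$, introduce three lengths,
\[
\ell_0=y^{6/5+\epsilon}L,\qquad\ell_1=y^{1+\epsilon}L,\qquad\ell_2=y^{9/10+\epsilon}L .
\]

\begin{lemma}\label{lem:double}
There is $L_*$, independent of $R$, $s$ and $\lambda>0$, such that for $L\ge L_*$
\begin{align}
M_\lambda(L)&\le e^{-\lambda s}+y^{2.08}&&\text{if }11\ell_2\le R,\label{eq:base}\\
M_\lambda(L)&\le Cy^{-2-2\epsilon}\max_{\ell_1/2<\ell<\ell_2}M_\lambda(\ell)^2+y^{2.08}&&\text{if }L>8R.\label{eq:rec}
\end{align}
\end{lemma}

\begin{proof}
Call $I^*$ \emph{regular} if the following hold in $\omega$.
\begin{itemize}
\item[(i)] Each subinterval of length at least $L/10$ contains an $\ell_1$-wall, and each of length at least $y^{1/5}L/4$ contains an $\ell_0$-wall.
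\item[(ii)] There are no three disjoint cores of length at least $\ell_0$.
\item[(iii)] There are no two disjoint cores of lengths at least $\ell_1$ and $\ell_2$ respectively.
\end{itemize}
By Lemma~\ref{lem:wall}, condition (i) fails with probability at most $Cy^{-1/5}e^{-cy^{-\epsilon}}$. By the BK inequality and Eqs.~\eqref{eq:union}, \eqref{eq:slow} and \eqref{eq:apriori}, conditions (ii) and (iii) fail with probabilities at most $y^{2.4-3\epsilon-o(1)}$ and $y^{2.1-2\epsilon-o(1)}$. For large $L$ the total is below $y^{2.08}$.

Assume that $E_I$ holds and $I^*$ is regular. By (i) and (R3), the outer thirds of the core in $E_I$ contain cores $A_0,B_0$ longer than $\ell_1$. These are at least $L/3$ apart, and by (iii) both are shorter than $\ell_2$.

Suppose that $\omega'$ has a core $U\subseteq I^*$ of length at least $y^{1/5}L$. Walls of $\omega$ are walls of $\omega'$. So the outer thirds of $U$ contain cores $A',B'$ of $\omega'$ that are longer than $\ell_0$, and these are also cores of $\omega$. By (ii), each of them meets $A_0\cup B_0$. They are more than $\ell_2$ apart, so one meets $A_0$ and the other meets $B_0$.

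It follows that $|U|\ge L/3$. Now the first half of (i) applies to the outer thirds of $U$, and we may choose $A',B'$ longer than $\ell_1$. By (iii) they are shorter than $\ell_2$. As before, one meets $A_0$ and the other meets $B_0$.

Let $A$ be a longest core of $\omega$ among those in $I^*$ that meet $A_0$ and are shorter than $\ell_2$. Let $I_A$ be the cell in which it starts, at the scale $\ell$ for which $\ell\le|A|<2\ell$. This cell depends only on $\omega$, and $E_{I_A}$ holds. The surviving core that meets $A_0$ is no longer than $A$, and neither is $A_0$. The surviving core therefore lies in $I_A^*$. Its length exceeds $\ell_1=y^{1/10}\ell_2\ge x_\ell^{1/5}\ell$, by Eq.~\eqref{eq:slow}.

Define $I_B$ in the same way. We have shown that survival in $I^*$ implies survival in both $I_A^*$ and $I_B^*$.

If $11\ell_2\le R$, any mark in $I_A^*$ deletes all its seeds. Then $\pi_I\le1-s$, which gives Eq.~\eqref{eq:base}.

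If $L>8R$, the two windows are at least $L/4>2R$ apart and are affected by disjoint sets of marks. Then $\pi_I\le\pi_{I_A}\pi_{I_B}$. Raise this to the power $\lambda$, and sum over the at most $C(L/\ell_1)^2$ possible pairs of cells. Their windows are disjoint, so the expectation factorizes. This gives Eq.~\eqref{eq:rec}.
\end{proof}

\subsection{Correlation length}

Let $\mathcal H(\lambda,\Lambda)$ be the statement that $M_\lambda(L)\le x_L^{2.04}$ for all $L\ge\Lambda$. We enlarge $L_*$ as needed to control the $o(1)$ terms below.

As $L\to\infty$ we have $\ell_1\to\infty$ and $\ell_2/L\to0$. We can therefore fix $R$, independent of $\delta$, such that $11\ell_2\le R$ for $L_*\le L\le8R$ and $\ell_1\ge2L_*$ for $L>8R$. Take $s=c\delta$ as in Lemma~\ref{lem:erase}, and $\lambda_0=C/\delta$ with $C$ large. Equation~\eqref{eq:base} gives $M_{\lambda_0}(L)\le x_L^{2.04}$ for $L_*\le L\le8R$. Equation~\eqref{eq:rec} extends this to all larger $L$ by induction, because $2(2.04)-2-2\epsilon>2.04$. Thus $\mathcal H(\lambda_0,\Lambda_0)$ holds with $\Lambda_0=16R$.

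The key step lowers $\lambda$ by almost a factor of two per generation. Put $\vartheta=\frac12+50\epsilon$, and assume $\mathcal H(\lambda,\Lambda)$ with $\Lambda\ge\Lambda_0$. For $L\ge\Lambda x_\Lambda^{-1-2\epsilon}$, Eq.~\eqref{eq:slow} gives $\ell_1\ge2\Lambda$. For every $\ell$ appearing in Eq.~\eqref{eq:rec}, H\"older's inequality and Eq.~\eqref{eq:apriori} then yield
\begin{equation}
M_{\vartheta\lambda}(\ell)\le M_\lambda(\ell)^{\vartheta}\rho(\ell)^{1-\vartheta}\le y^{2+0.04\vartheta-o(1)} .
\end{equation}
The square in Eq.~\eqref{eq:rec} recovers what this interpolation loses:
\[
M_{\vartheta\lambda}(L)\le y^{2.04+2\epsilon-o(1)}+y^{2.08}\le y^{2.04}.
\]
Hence $\mathcal H(\vartheta^n\lambda_0,\Lambda_n)$ holds for all $n$, where $\Lambda_{n+1}=\Lambda_nx_{\Lambda_n}^{-1-2\epsilon}$.

Choose the least $n$ with $\vartheta^n\lambda_0\le1$. For small $\delta$, it satisfies $n\le(1+C\epsilon)\log_2(1/\delta)$ with an absolute constant $C$. Since $M_\lambda$ decreases with $\lambda$,
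\[
\rho_{p-\delta}(L)\le M_1(L)\le x_L^{2.04}\qquad\text{for all }L\ge\Lambda_n .
\]

Let $\Lambda$ be the first power of two above $\Lambda_{n+3}$, and put $y=x_\Lambda(p)$. Then $y^2\Lambda\ge\Lambda_n$ and $x_\Lambda(p-\delta)\ge y$. By Eq.~\eqref{eq:slow}, Lemma~\ref{lem:stable} applies at $p-\delta$ with $\sigma=0.02$. It gives
\begin{equation}\label{eq:exit}
x_\infty(p-\delta)\ge\tfrac12x_\Lambda(p-\delta)\ge\tfrac12x_\Lambda(p)>0,
\end{equation}
and therefore $\xi(p-\delta)\le\Lambda$.

Count generations by linear interpolation in $\ln N$ between the scales $N_k$. Each step $\Lambda_n\to\Lambda_{n+1}$ then spans $1+2\epsilon+o(1)$ generations. So $\Lambda\le N_k$ for some $k\le(1+C\epsilon)\log_2(1/\delta)$. Since $\epsilon$ is arbitrary, this proves Eq.~\eqref{eq:main}. The bound $\ln\xi\le\delta^{-o(1)}$ follows from $\ln N_k=e^{o(k)}$, which completes the proof of Theorem~\ref{thm:main}.

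\section{Application to block RG schemes with short screening}\label{sec:short}

\subsection{Slow running}

Assume short screening and $x_\infty(p)=0$. For $N=2^j$ write $X_j=x_N$, $g_j=\sqrt{\Delta_N}$ and $v_j=V_N/\sqrt N$. All three tend to zero. We have $v_j>0$ for $j\ge1$, and
\[
X_{j+1}=X_j-g_j^2,\qquad v_{j+1}=(v_j+g_j)/\sqrt2 .
\]

Short screening gives $g_j^2\le2z(N)\le C\max_{N/(2K)<\ell\le N}\rho(\ell)$. Fix $h$ with $2^h\ge32K^2$. The value $X_{j-h}+v_{j-h}^2$ is admissible at all these $\ell$. Also $v_{j-h}^2\le2^hv_j^2$ and $X_{j-h}-X_j\le2^hv_j^2$. Lemma~\ref{lem:merge}(b) therefore gives
\begin{equation}\label{eq:cone}
g_j\le C_2(X_j+v_j^2)\qquad\text{for all large }j,
\end{equation}
with a fixed constant $C_2$.

Suppose first that $X_j<v_j/(10C_2)$ for all large $j$. Equation~\eqref{eq:cone} gives $v_{j+1}\le0.8v_j$ and $g_j\le v_j$, so $X_j=\sum_{i\ge j}g_i^2\le Cv_j^2$. Using Eq.~\eqref{eq:cone} again, $v_{j+1}\le v_j(1+Cv_j)/\sqrt2$, and hence $v_j\le C2^{-j/2}$. Then $V_N$ is bounded and $x_N\le C/N$. This contradicts Lemma~\ref{lem:merge}(c).

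So $v_j\le10C_2X_j$ at arbitrarily large $j$. This inequality persists, because it implies $v_{j+1}\le8C_2X_j$ and $X_{j+1}\ge X_j-CX_j^2\ge0.8X_j$. Consequently $X_j>0$ and $1/X_{j+1}\le1/X_j+C$, which gives
\begin{equation}\label{eq:log}
x_N\ge c/\ln N .
\end{equation}
Over one generation $1/x$ grows by only $O(\ln(1/x))$, so the flow runs slowly. Equation~\eqref{eq:log} also gives $\ln N_k\le(1+o(1))k\ln k$.

\subsection{Critical flow and uniqueness of the transition}

For the upper bound on $x_N$, take a large power of two $L$ and put $y=x_L$. By Theorem~\ref{thm:main}(a), some $\ell\in[y^2L,L)$ has $\rho(\ell)=y^{2+o(1)}$. Let $N=y^4L$.

By Hoeffding's inequality, each of the six cells of length $\ell/2$ in $(0,3\ell]$ has at least $(1-\theta)\ell/4$ sites outside $S_N(\Z)$, except with probability $Ce^{-c/y^2}$. A core counted by $\rho(\ell)$ covers one of these cells. Taking the expected number of newly screened sites gives
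\[
x_N-x_L\ge c\big[\rho(\ell)-Ce^{-c/y^2}\big]=y^{2+o(1)} .
\]
So $1/x$ grows by at least $x^{o(1)}$ every six generations. By Eq.~\eqref{eq:log}, this increment is at least $k^{-o(1)}$ at generation $k$. Hence $x_{N_k}\le k^{-1+o(1)}\le(\ln N_k)^{-1+o(1)}$, and $x_N=(\ln N)^{-1+o(1)}$.

Finally, suppose that some $p>p_c$ is not thermal. If $x_\infty(p)<0$, then $x_N\le0$ for a fixed $N$, and $V_N^2/\ell$ is admissible at all large $\ell$. Lemma~\ref{lem:merge}(c) rules this out, so $x_\infty(p)=0$. The flow at $p$ then runs slowly, and Eq.~\eqref{eq:exit} gives $x_\infty(p-\delta)>0$ for all small $\delta$. This contradicts $p>p_c$ and proves Theorem~\ref{thm:short}.

\section{Discussion and Outlook}\label{sec:disc}

We have replaced the two-parameter hypothesis of Ref.~\cite{DGPSV} by inequalities that hold for every avalanche rule. Several predictions of that work survive. The MBL phase is a line of fixed points that ends at $\zeta_c$, and the critical point is localized. Under slow running, $\alpha_c=2$. For short screening, the logarithmic approach to threshold also holds.

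What fails is the equation for the density of thermal regions, which the KT theory takes to be linear in $\rho$. By (R3), every new core needs two older ones. This makes the decay of $\rho$ doubly exponential in the number of generations, which excludes MBL$^*$. It also makes the critical flow exponentially unstable, which excludes both the KT essential singularity and the square-root cusp. Equation~\eqref{eq:MHI}, including its prefactor, is a rigorous upper bound for all rules with short screening.

Three limitations should be noted. First, we have not proved a matching lower bound on $\xi$, and so we have not proved that the exponent $\nu$ is infinite. Second, we have not verified slow running for rules with full collar screening. Theorem~\ref{thm:phase} and the exclusion of Eq.~\eqref{eq:KT} hold for them regardless, but the bound \eqref{eq:main} is conditional. Third, the theorems concern coarse-grained rules. They do not cover the numerical schemes of Refs.~\cite{VHA,DVP}, which we have not shown to be monotone, or transitions driven by many-body resonances~\cite{Vanoni}.

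Deriving (R1)--(R3) from a microscopic Hamiltonian remains the central open problem. The present results reduce what such a derivation must supply: to rule out KT scaling, bounds on merging and screening that hold up to constant factors are enough.

\appendix

\section{Core and collar screening rules}\label{app:rules}

Both rules are defined by recursion on the length of the interval. Seeds are cores. Below, $A,B$ are disjoint cores with gap $G$, and $m=\min(|A|,|B|)$.

\emph{Core screening.} The interval $A\cup G\cup B$ is a core if $H_m(G)\le(1-\theta)m$. The zones are the cores.

\emph{Collar screening}, modeled on Ref.~\cite{THMR}. Give a core $A$ the rank $j=\lfloor\log_2|A|\rfloor$. Let $H^{(j)}$ be the barrier computed using zones of rank below $j$. An interval $G_1\cup A\cup G_2$ is a zone of rank $j$ if both flanks satisfy $H^{(j)}(G_i)\le|A|$. The interval $A\cup G\cup B$ is a core if $H^{(j)}(G)\le(1-\theta)m$, with $j=\lfloor\log_2m\rfloor$.

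Adding seeds lowers all barriers, so (R1) follows by induction. Take $K=\max\{32,1/(1-\theta)\}$. Zones shorter than $m/K$ are counted in both merging criteria, so (R2) holds. We check (R3) in three steps.

\emph{Truncation.} Let $G'$ be an end segment of $G$. With core screening, $H_m(G')\le H_m(G)+m$, since only $m$ sites next to the cut can lose their screening. With collar screening, we claim that
\begin{equation}\label{eq:trunc}
H^{(j)}(G')\le H^{(j)}(G)+6\cdot2^j .
\end{equation}
This is clear for $j=0$, and whenever no zone of rank below $j$ straddles the cut. Otherwise, let $Z$ be the straddling zone, of rank $i<j$, that extends furthest into $G'$. Beyond $Z$ the screened sets agree, so $H^{(j)}(G')\le H^{(j)}(G)+H^{(i)}(Z\cap G')$. Apply subadditivity to the two flanks and the core of $Z$, using induction for a flank that is cut. The last term is then at most $3\cdot2^{i+1}+6\cdot2^i\le6\cdot2^j$, as claimed.

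Cutting at both ends shows, for either rule, that $H(J)\le H(F)+24\,T(F)$ for all $J\subseteq F$.

\emph{Zones.} With core screening, (R3) is trivial for zones. With collar screening, let $J$ be a subinterval of $G_1\cup A\cup G_2$. Equation~\eqref{eq:trunc} and subadditivity give $H(J)\le2\cdot13|A|+|A|\le K|A|$.

\emph{Segments of cores.} Let $F$ be a final segment of a core; initial segments are symmetric. By induction on the mergers that built the core, $F$ is a concatenation of pieces $G_i\cup B_i$. Here $B_i$ is a core, and $G_i$ is the gap of a merger in which $B_i$ was the right partner. The first gap may be truncated or empty.

The first piece has barrier at most $7|B_1|$, by the truncation bounds. In each later piece, the gap has barrier at most $(1-\theta)|B_i|$, and $B_i$ has deficit $-(1-\theta)|B_i|$. So every final segment of such a piece has nonpositive deficit, and every subinterval has deficit at most $T(F)$. Hence $H(F)\le8\,T(F)$, and $H(J)\le32\,T(F)$ for all $J\subseteq F$.

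\section{MH block RG procedure}\label{app:MH}

The RG of Ref.~\cite{MH} acts on alternating thermal (T) and insulating (I) blocks. A T-block has a length $\ell$, and an I-block has a deficit $d$. At each step the block with the smallest $\ell$ or $d$ is decimated. Decimating an I-block joins it and its two neighbors into one T-block. Decimating a T-block erases it into an I-block of deficit $d_1-\ell+d_2$.

We start from a finite chain between two infinite insulators. Runs of seeds are the T-blocks, and a run of $n$ other sites has $d=\theta n/(1-\theta)$. Ties are broken in favor of I-blocks. Call a T-block \emph{final} if it never becomes part of a larger one. We show that the final T-blocks are exactly the maximal cores of the core screening rule.

By induction on the moves, the T-blocks erased into an I-block are shorter than its deficit $d$. Its cumulative deficit, with those blocks screened, is lowest at its left end and highest at its right end. So an I-block that is decimated has $H_m\le(1-\theta)d\le(1-\theta)m$, and every T-block is a core.

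Conversely, suppose that $A\cup G\cup B$ is a shortest core not contained in a final T-block. Then $A$ and $B$ lie in distinct final blocks $A^*$ and $B^*$. Say $A^*$ is erased first. At that moment the I-block on its right lies within $G$ and has $d>|A^*|\ge m$. No part of that I-block becomes thermal later, since $A^*$ is final. By minimality, all cores in $G$ lie in final T-blocks. Hence $H_m(G)\ge(1-\theta)d>(1-\theta)m$, a contradiction.

\end{document}
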